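\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal $L^2$ extension and Nakano curvature]{Optimal $L^2$ extension and Nakano curvature for singular $L^2$-optimal Hermitian metrics}
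\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the optimal $L^2$ extension theorem on Stein manifolds for singular Hermitian metrics that satisfy H\"ormander's estimate locally, together with a necessary integrability condition. We also show that these metrics are exactly those whose curvature, taken as a matrix of measures, is Nakano semi-positive. In particular, their $L^2$-optimality is a local property. Such a metric is locally an increasing limit of smooth Nakano semi-positive metrics if it is continuous, but not in general.
\end{abstract}

\keywords{Singular Hermitian metric, optimal $L^2$ extension, Nakano positivity}
\subjclass[2020]{32D15, 32L15, 32U05, 32W05}
\maketitle

\section{Introduction}

Positivity of curvature is the hypothesis behind H\"ormander's estimate \cite{Hor65,Dem82}, the Ohsawa--Takegoshi theorem \cite{OT87}, and its optimal form due to B\l ocki \cite{Blo13} and Guan--Zhou \cite{GZ15}. For line bundles these theorems hold for all singular metrics with semi-positive curvature current. In higher rank the Chern curvature of a singular metric need not be a measure \cite{Rau15}, and convolution does not preserve Nakano positivity \cite{Hos17}.

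Let $E$ be a holomorphic vector bundle of rank $r$ on a connected complex manifold $X$ of dimension $n$. A \emph{singular Hermitian metric} $h$ is a measurable field of Hermitian forms on $E$, finite and positive definite almost everywhere. It is \emph{Griffiths semi-positive} if $|\xi|^2_{h^*}$ is plurisubharmonic (psh) for all local holomorphic sections $\xi$ of $E^*$. In that case $|s|_h=\sup\{|\xi(s)|:|\xi|_{h^*}\le1\}\in[0,\infty]$ is defined at every point.

Deng--Ning--Wang \cite{DNW21} and Deng--Ning--Wang--Zhou \cite{DNWZ23} showed that H\"ormander's estimate characterizes Nakano semi-positivity of smooth metrics. For singular metrics, the estimate itself has since served as a definition.

\begin{definition}[cf.\ \cite{DNWZ23,Ina22,Liu25}]
For $U\subset X$ open, $(U,E,h)$ is \emph{$L^2$-optimal} if the following holds. Given a smooth strictly psh function $\phi$ on $U$ and a $\dbar$-closed $E$-valued $(n,1)$-form $f\in L^2_\loc(U)$, there is a solution of $\dbar u=f$ with
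\begin{equation}\label{eq:H}
\int_U|u|_h^2e^{-\phi}\le\int_U|f|^2_{i\ddbar\phi,h}e^{-\phi},
\end{equation}
whenever the right side is finite. We call $h$ \emph{locally $L^2$-optimal} if $X$ is covered by coordinate open sets $U$ such that $E|_U$ is trivial and $(U,E,h)$ is $L^2$-optimal.
\end{definition}

The integrands in \eqref{eq:H} are measures. The one on the right is the usual $\inner{[i\ddbar\phi,\Lambda_\omega]^{-1}f,f}_{\omega,h}e^{-\phi}dV_\omega$; see \S\ref{ss:notation}.

Liu \cite{Liu25} obtained the optimal extension from a point of a bounded planar domain for continuous $L^2$-optimal metrics, and deduced that they are Griffiths semi-positive. Griffiths semi-positivity was later studied under semicontinuity assumptions by Liu \cite{Liu26} and Liu--Zhang \cite{LZ26}. Matsumura \cite{Mat26} derived it from estimates for $(n,n)$-forms when $h^*\in L^1_\loc$. On the extension side, Liu--Xiao--Yang--Zhou \cite{LXYZ26} have an $L^2$ extension theorem for metrics assumed to be Griffiths semi-positive and $L^2$-optimal on all trivializing Stein open sets. Guan--Mi--Yuan \cite{GMY26} have an optimal one for metrics with suitable smooth approximations. This leaves the following question.

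\begin{question}\label{q}
Does local $L^2$-optimality of a singular metric imply the optimal extension theorem in all dimensions? Does it imply the global estimate? Is it equivalent to Nakano semi-positivity of a curvature current?
\end{question}

We answer all three parts affirmatively. Call $h$ \emph{admissible} if $h^*\in L^1_\loc(X)$ and $h$ is integrable on some non-empty open set. Continuous metrics and Griffiths semi-positive metrics are admissible. Neither half of this condition can be dropped (Examples \ref{ex:large} and \ref{ex:small}).

The setting for extension is as follows. Let $X$ be Stein, with a smooth positive volume form $dV$, and let $S\subset X$ be an analytic set of pure codimension $m\ge1$. Let $\psi<0$ be psh on $X$ and locally bounded on $X\setminus S$. Assume that $\psi-m\log|y|^2$ is bounded near each point of $S_\reg$, in coordinates $(x,y)\in\CC^{n-m}\times\CC^m$ with $S=\{y=0\}$. Put
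\[
\mu_t=\mathbf 1_{\{-t-1<\psi<-t\}}e^{-\psi}dV .
\]
Let $\mu$ be a positive Radon measure on $S_\reg$, such as Ohsawa's measure, with $\limsup_{t\to\infty}\int\chi\,d\mu_t\le\int\chi\,d\mu$ for all $0\le\chi\in C_c(X\setminus S_{\rm sing})$. Finally, let $c$ be smooth on $[0,\infty)$ with $\inf c>0$, such that $c(s)e^{-s}$ is non-increasing and $A_c:=\int_0^\infty c(s)e^{-s}ds<\infty$.

\begin{theorem}\label{thm:ext}
In this setting, let $h$ be admissible and locally $L^2$-optimal. Then $h$ agrees almost everywhere with a unique Griffiths semi-positive metric, again denoted by $h$. Assume that $\dim S=0$, or that $\det h^*$ vanishes identically on no component of $S_\reg$. Then every holomorphic section $f$ of $(K_X\otimes E)|_{S_\reg}$ extends to some $F\in H^0(X,K_X\otimes E)$ with
\begin{equation}\label{eq:ext}
\int_Xc(-\psi)|F|_h^2\le A_c\int_{S_\reg}\frac{|f|_h^2}{dV}\,d\mu,
\end{equation}
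whenever the right side is finite.
\end{theorem}

The constant is the optimal one of \cite{GZ15}. For a bounded domain $D\subset\CC$ take $S=\{w\}$, $c=1$, and let $\psi$ be twice the Green function. Then $\mu=\pi c_D(w)^{-2}\delta_w$, with $c_D$ the logarithmic capacity, and we recover the main theorem of \cite{Liu25}. If $\dim S>0$, the theorem is false without the condition on $\det h^*$ (Example \ref{ex:hosono}).

To define curvature, take local coordinates and a holomorphic frame. Write $|s|_h^2=s^*hs$ and $g=h^{-1}$, and denote derivatives by $g_j=\partial g/\partial z_j$ and $g_{\bar k}=\partial g/\partial\bar z_k$.

\begin{definition}
If $g\in W^{1,1}_\loc$ and $g_jg^{-1}g_{\bar j}\in L^1_\loc$ for all $j$, let $R=R(g)$ be the array of distributions
\[
R_{j\bar k}=g_{j\bar k}-g_jg^{-1}g_{\bar k}.
\]
We say that $h$ has \emph{Nakano semi-positive curvature} if, near each point, $R$ is defined and $\sum\beta_k^*R_{j\bar k}\beta_j\ge0$ for all $\beta_1,\dots,\beta_n\in\CC^r$.
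\end{definition}

For smooth $h$ with Chern curvature $\Theta$ one has $R_{j\bar k}=\Theta_{j\bar k}g$, so this is the usual notion. Because of the factor $g$, $R$ is a measure for every Griffiths semi-positive metric, even when $\Theta$ is not.

\begin{theorem}\label{thm:char}
For a singular Hermitian metric $h$ on $E\to X$, the following are equivalent.
\begin{enumerate}
\item $h$ is admissible and locally $L^2$-optimal.
\item $h$ agrees almost everywhere with a Griffiths semi-positive metric, and $(U,E,h)$ is $L^2$-optimal for every Stein open set $U\subset X$.
\item $h$ has Nakano semi-positive curvature.
\end{enumerate}
\end{theorem}

This extends the characterization of \cite{DNWZ23} from smooth to singular metrics. For $(n,1)$-forms, it also identifies the local and global notions that are kept apart in \cite[Definitions 1.1 and 1.2]{Ina22}. Another approach to singular Nakano positivity uses increasing limits of smooth metrics \cite{Lem17}; see \cite{IM26} for a variant. The two approaches compare as follows.

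\begin{theorem}\label{thm:smooth}
A continuous locally $L^2$-optimal metric is, near each point, the uniform limit of an increasing sequence of smooth Nakano semi-positive metrics. On the other hand, there is a metric of rank two on $\CC^2$ which satisfies the conditions of Theorem \ref{thm:char}, but is not the almost everywhere limit of such a sequence on any neighbourhood of $0$.
\end{theorem}

Section \ref{s:prelim} contains notation and a twisted estimate. Section \ref{s:ext} proves Theorem \ref{thm:ext}, and Section \ref{s:char} proves Theorem \ref{thm:char}. Section \ref{s:ex} gives Theorem \ref{thm:smooth} and the examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and Griffiths semi-positive metrics}\label{ss:notation}

We regard $(n,q)$-forms as $(0,q)$-forms with values in $K_X\otimes E$. In coordinates, $|s\,dz_1\wedge\dots\wedge dz_n|^2_h=|s|_h^2\,d\lambda$, where $\lambda$ is Lebesgue measure, and we usually omit $dz$ and $d\lambda$. If $\theta=i\sum\lambda_jdz_j\wedge d\bar z_j>0$ at a point, then $|\sum f_jd\bar z_j|^2_{\theta,h}=\sum|f_j|_h^2/\lambda_j$ there.

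If $h^*\in L^1_\loc$, then $L^2(h)$ embeds continuously in $L^1_\loc$ by the Cauchy--Schwarz inequality. Hence $\dbar$-equations pass to weak limits in $L^2(h)$, and bounded sets of holomorphic sections are normal families.

For a Hermitian array $T=(T_{j\bar k})$ of $r\times r$ matrices and $\beta\in(\CC^r)^n$, put $(T\beta)_k=\sum_jT_{j\bar k}\beta_j$. The inequality $T\ge0$ means $\beta^*T\beta\ge0$ for all $\beta$, which is Nakano semi-positivity. We call $T$ Griffiths semi-positive if $\sum\xi_j\bar\xi_kT_{j\bar k}\ge0$ for all $\xi\in\CC^n$. We identify $\theta=i\sum\theta_{j\bar k}dz_j\wedge d\bar z_k$ with its matrix, and write $\theta\otimes g=(\theta_{j\bar k}g)$ and $\tr T=(\tr T_{j\bar k})$. Thus $|f|^2_{\theta,h}=f^*(\theta\otimes g)^{-1}f$. The Demailly--Skoda inequality \cite{DS80} says that
\begin{equation}\label{eq:DS}
T+\tr(G^{-1}T)\otimes G\ge0\quad\text{if $T$ is Griffiths semi-positive and $G>0$.}
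\end{equation}
For smooth $\phi$, the Leibniz rule gives
\begin{equation}\label{eq:twist}
R(e^\phi g)=e^\phi\big(R(g)+i\ddbar\phi\otimes g\big).
\end{equation}

\begin{lemma}\label{lem:facts}
Let $h$ be Griffiths semi-positive on a domain in $\CC^n$.
\begin{enumerate}
\item $g\in L^\infty_\loc\cap W^{1,2}_\loc$. Every point is a Lebesgue point of $g$, and of its restriction to any complex affine subspace through that point.
\item $\varphi:=\log\det g$ is psh, and locally $C^{-1}\Id\le h\le Ce^{-\varphi}\Id$. In particular, $h$ is admissible.
\item $R$ is defined and has measure coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
By polarization, the entries of $g$ are linear combinations of locally bounded psh functions. This gives (1), and shows that the $g_{j\bar k}$ are measures. The mollifications $G$ of $g$ decrease to $g$, and $G^{-1}$ is smooth and Griffiths semi-positive \cite{BP08,Rau15}. So $\varphi$ is psh. Cramer's rule gives the upper bound in (2), and $e^{-\varphi}$ is integrable near any point where $\varphi$ is finite. Finally $0\le G_jG^{-1}G_{\bar j}\le G_{j\bar j}$, so $g_jg^{-1}g_{\bar j}\in L^1_\loc$ by Fatou's lemma.
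\end{proof}

\subsection{$L^2$ minimal solution}

In this subsection $h^*\in L^1_\loc$. We say that a relatively compact open set $\Omega$ has \emph{property} (E) if \eqref{eq:H} can be achieved on $\Omega$ for all smooth strictly psh $\phi$ defined near $\overline\Omega$, and all $f=\dbar u_0$ with $u_0\in C^\infty(\Omega)\cap L^2(\Omega,h)$. An \emph{ellipsoid} is the image of the unit ball under a complex affine automorphism of $\CC^n$.

\begin{lemma}\label{lem:E}
If $U\subset\CC^n$ and $(U,E,h)$ is $L^2$-optimal, then every ellipsoid $\Omega\Subset U$ has property \textup{(E)}.
\end{lemma}

\begin{proof}
Write $\Omega=\{q<1\}$ with $q=|L(z-p)|^2$, and fix $0<a<1$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\{q\le a\}$. Take a smooth convex $\sigma$ with $\sigma=0$ on $(-\infty,a]$ and $\sigma'>0$ elsewhere. For large $\nu$, the function $\chi\phi+\nu\sigma(q)$ is strictly psh on $\CC^n$. Apply \eqref{eq:H} on $U$ to this weight and to $\dbar(\chi u_0)$. As $\nu\to\infty$, the right side decreases to $\int_{\{q\le a\}}|\dbar u_0|^2_{i\ddbar\phi,h}e^{-\phi}$. Take weak limits as $\nu\to\infty$ and then as $a\to1$.
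\end{proof}

The next proof uses the minimal solution method of \cite{BC00,Che11,Blo13}, which Liu \cite{Liu25} applied to $L^2$-optimal metrics. The auxiliary functions come from \cite{GZ15}.

\begin{proposition}\label{prop:twisted}
Let $\psi<0$, $\psi\not\equiv-\infty$, be psh on a Stein manifold $X$. Let $\Omega\Subset X$ have property \textup{(E)} for a metric $h$ given on $\Omega$, and put $\Omega_t=\Omega\cap\{\psi<-t\}$. For $t$ in a sequence tending to $\infty$, let $F_t$ be holomorphic $E$-valued $(n,0)$-forms on $\Omega_t$ with
\[
\sup_t\int_{\Omega_t}|F_t|_h^2<\infty,\qquad J:=\limsup_{t\to\infty}\int_{\Omega_t\cap\{\psi>-t-1\}}|F_t|_h^2e^{-\psi}<\infty.
\]
Then there are holomorphic $\widetilde F_t$ on $\Omega$ with $\int_{\Omega_{t+1}}|\widetilde F_t-F_t|_h^2e^{-\psi}<\infty$. A subsequence of them converges locally uniformly to some $F$ with $\int_\Omega c(-\psi)|F|_h^2\le A_cJ$.
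\end{proposition}

\begin{proof}
For $s>0$ put $w=ce^{-s}$, $W_1=\int_0^sw$, $W_2=\int_0^sW_1$, $a=-\log W_2$ and $b=\log(W_1/W_2)$. Since $sw\le W_1$ and $W_2<sW_1$, we have $a''=(W_1^2-wW_2)/W_2^2>0$. Also $a'<0$, and a direct computation gives
\begin{equation}\label{eq:ode}
\Big(1-\frac{b'^2}{a''}\Big)e^{2b-a}=w,\qquad\frac{e^{2b-a}}{-a'}=W_1\le A_c.
\end{equation}

Fix $t$. Choose a smooth convex $v$ with $v(x)=x$ for $x\ge-t$, constant for $x\le-t-1$, such that $v''\le1+1/t$ and $\supp v''\subset(-t-1,-t)$. Choose smooth strictly psh $\psi_\nu\downarrow\psi$ on $X$ \cite[Theorem 5.5]{FN80}. For large $\nu$ we have $\psi_\nu<0$ on $\overline\Omega$. Set
\[
s=-v(\psi_\nu),\qquad\phi=\psi_\nu+a(s),\qquad\gamma=b(s).
\]
Near $\overline\Omega$ these functions are smooth, $\phi$ is strictly psh, and
\begin{equation}\label{eq:hess}
i\ddbar\phi\ge-a'v''\,i\partial\psi_\nu\wedge\dbar\psi_\nu+a''\,i\partial s\wedge\dbar s.
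\end{equation}

The form $u_0=(1-v'(\psi_\nu))F_t$ is smooth on $\Omega$ and lies in $L^2(h)$. Let $H_\nu$ be its orthogonal projection onto the holomorphic forms in $L^2(he^{\gamma-\phi})$, and let $u=u_0-H_\nu$. Then $e^\gamma u$ is orthogonal to the holomorphic forms in $L^2(he^{-\phi})$. So it is the minimal solution for the datum
\[
\dbar(e^\gamma u)=e^\gamma\big(-v''\,\dbar\psi_\nu\otimes F_t+b'\,\dbar s\otimes u\big).
\]
Property (E), \eqref{eq:hess} and the Cauchy--Schwarz inequality give
\[
\int_\Omega|u|_h^2e^{2\gamma-\phi}\le\int_\Omega\Big(\frac{v''}{-a'}|F_t|_h^2+\frac{b'^2}{a''}|u|_h^2\Big)e^{2\gamma-\phi}<\infty.
\]
By \eqref{eq:ode}, this implies
\[
\int_\Omega|u|_h^2\,w(s)e^{-\psi_\nu}\le A_c\int_\Omega v''(\psi_\nu)|F_t|_h^2e^{-\psi_\nu}.
\]

Since $v(x)\ge x$, we have $w(-v(x))e^{-x}\ge c(-x)\ge\inf c$ for $x<0$. So the $H_\nu$ are bounded in $L^2(h)$, and a subsequence converges to some $\widetilde F_t$. Fatou's lemma and dominated convergence yield
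\[
\int_\Omega\big|\widetilde F_t-(1-v'(\psi))F_t\big|_h^2\,w(-v(\psi))e^{-\psi}\le\Big(1+\frac1t\Big)A_c\int_{\Omega_t\cap\{\psi>-t-1\}}|F_t|_h^2e^{-\psi}.
\]
On $\Omega_{t+1}$ the function $v(\psi)$ is constant, which gives the first assertion. The weight on the left is at least $c(-\psi)$, so the $\widetilde F_t$ are bounded in $L^2(h)$. As $(1-v'(\psi))F_t\to0$ almost everywhere, Fatou's lemma gives the second assertion.
\end{proof}

\section{Optimal $L^2$ extension}\label{s:ext}

Throughout this section $h$ is admissible and locally $L^2$-optimal. Local statements refer to a coordinate set $U$ with $(U,E,h)$ $L^2$-optimal.

\subsection{Extension from a point}\label{ss:point}

Call $p$ \emph{good} if $h$ is integrable near $p$, $h(p)$ is finite and positive definite, and $p$ is a Lebesgue point of $h$.

\begin{lemma}\label{lem:point}
Let $\Omega\Subset U$ be an ellipsoid, $p\in\Omega$ a good point, and $P\supset\Omega$ an ellipsoid centred at $p$. For each $s\in\CC^r$ there is a holomorphic $F$ on $\Omega$ with $F(p)=s$ and $\int_\Omega|F|_h^2\le\lambda(P)|s|^2_{h(p)}$.
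\end{lemma}

\begin{proof}
By enlarging $P$ slightly and using normal families, we may assume $\Omega\Subset P=\{|L(z-p)|<1\}$. Let $\psi=n\log|L(z-p)|^2$, so that $\lambda(\{\psi<-t\})=e^{-t}\lambda(P)$. As $p$ is good, every continuous $\sigma$ satisfies
\[
\lim_{t\to\infty}\int_{\{-t-1<\psi<-t\}}|\sigma|_h^2e^{-\psi}=\lambda(P)|\sigma(p)|^2_{h(p)}.
\]
Apply Lemma \ref{lem:E} and Proposition \ref{prop:twisted} with $X=P$, $c=1$ and $F_t=s$. The formula with $\sigma=s$ computes $J$. With $\sigma=\widetilde F_t-s$ it shows that $\widetilde F_t(p)=s$.
\end{proof}

The passage from optimal extension to plurisubharmonicity below follows \cite{GZ15,DNWZ23}.

\begin{proposition}\label{prop:grif}
The metric $h$ agrees almost everywhere with a unique Griffiths semi-positive metric.
\end{proposition}

\begin{proof}
Let $X_0\neq\emptyset$ be the open set of points near which $h$ is integrable. If a ball $\Omega\Subset U$ meets $X_0$, it contains a good point. Lemma \ref{lem:point} then gives $r$ holomorphic sections in $L^2(\Omega,h)$ that are independent at this point. So $\Omega\setminus X_0$ lies in a proper analytic subset. Hence $\overline{X_0}$ is open, so it equals $X$, and almost every point of $U$ is good.

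Let $\xi$ be a local holomorphic section of $E^*$. Take $F$ from Lemma \ref{lem:point} with $\Omega=P$ small. The mean value property of $\xi(F)$ and the Cauchy--Schwarz inequality give, after a supremum over $s$,
\[
|\xi|^2_{h^*}(p)\le\frac1{\lambda(P)}\int_P|\xi|^2_{h^*}.
\]
The mollifications of $|\xi|^2_{h^*}$ therefore satisfy this inequality everywhere, for small ellipsoids of every shape. By Taylor's formula they are psh. Thus $|\xi|^2_{h^*}$ has a unique psh representative, namely the limit of its means over shrinking balls.

Taking $\xi$ constant, we see that the means of $g$ converge everywhere to a locally bounded $\hat g$, equal to $g$ almost everywhere. For general $\xi$, continuity of $\xi$ shows that the psh representative is $\xi\hat g\xi^*$. By uniqueness, the local metrics $\hat g$ glue.
\end{proof}

From now on $h$ denotes this representative.

\begin{lemma}\label{lem:anypoint}
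Let $p\in U$ be arbitrary and let $|s|_{h(p)}<\infty$. For small $\eps$ there are holomorphic $F_\eps$ on the ball $B(p,\eps)$ with $F_\eps(p)=s$ and
\[
\eps^{-2n}\int_{B(p,\eps)}\big||F_\eps|_h^2-|s|^2_{h(p)}\big|\longrightarrow0\qquad(\eps\to0).
\]
\end{lemma}

\begin{proof}
Finiteness of the norm means that $s=g(p)\beta$ for some $\beta$, and then $|s|^2_{h(p)}=\beta^*s$. Since $p$ is a Lebesgue point of $g$, there are good points $p_\nu\to p$ with $g(p_\nu)\to g(p)$. Extend $g(p_\nu)\beta$ from $p_\nu$ to $B(p_\nu,\eps-|p_\nu-p|)$ by Lemma \ref{lem:point}, and let $\nu\to\infty$. We obtain $F_\eps$ with $F_\eps(p)=s$ such that the mean of $|F_\eps|^2_h$ is at most $\beta^*s$. Now
\[
|F_\eps-g\beta|_h^2=|F_\eps|_h^2-2\re\beta^*F_\eps+\beta^*g\beta .
\]
So the mean of the left side is at most that of $\beta^*(g-g(p))\beta$, which tends to $0$. Since $|g\beta|^2_h=\beta^*g\beta$ tends to $\beta^*s$ in the mean, the lemma follows.
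\end{proof}

\subsection{Extension from an analytic set}

We need a vector-valued form of Siu's lemma; compare \cite{ZZ20}.

\begin{lemma}\label{lem:slice}
Let $h$ be Griffiths semi-positive near $\overline{B_1}\times\{0\}\subset\CC^{n-m}\times\CC^m$, where $B_1$ is a ball. Suppose that $\int_{B_1}e^{-2\varphi(x,0)}<\infty$. Then for every compact $K\subset B_1$,
\[
\eps^{-2m}\int_{K\times\{|y|<\eps\}}\|h(x,y)-h(x,0)\|\longrightarrow0\qquad(\eps\to0).
\]
\end{lemma}

\begin{proof}
The Ohsawa--Takegoshi theorem for psh weights gives holomorphic functions $H_\eps$ on $B_1\times\{|y|<1\}$ with $H_\eps(x,0)=1$ and $\int|H_\eps|^2e^{-2\varphi(x,\eps y)}\le C$. Here $C$ is independent of $\eps$. As $\varphi$ is bounded above, the $H_\eps$ are bounded in $L^2$. Hence $|H_\eps|\ge1/2$ on $K'=K\times\{|y|<\delta\}$, for some $\delta$ independent of $\eps$.

By Lemma \ref{lem:facts}(2), $h(x,\eps y)$ is therefore bounded in $L^2(K')$. By Lemma \ref{lem:facts}(1), $g(x,\eps y)\to g(x,0)$ in $L^1(K')$. So $h(x,\eps y)\to h(x,0)$ in measure, and hence in $L^1(K')$ by Vitali's theorem. Rescaling $y$ finishes the proof.
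\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The first assertion is Proposition \ref{prop:grif}. For the second we use the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:char}. Its proof in Section \ref{s:char} needs nothing from the present section except Proposition \ref{prop:grif}.

Let $Z$ be a nowhere dense analytic subset of $S$. Cartan's Theorem B gives a holomorphic function on $X$ that vanishes on $Z$, but on no component of $S$. The complement of its zero set is Stein, and it suffices to prove the theorem there. Indeed, a solution $F$ on the complement is locally $L^2$ on $X$, so it extends holomorphically.

If $m<n$, we apply this reduction first to $S_{\rm sing}$. We then apply it to the set where $e^{-2\varphi}|_S$ is not locally integrable. That set is analytic by the coherence of multiplier ideals, and nowhere dense by the hypothesis on $\det h^*$. So we may assume that $S$ is smooth and that Lemma \ref{lem:slice} applies at every point of $S$.

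Fix a Stein open set $\Omega\Subset X$ and $\chi\in C_c(X)$ with $\mathbf 1_\Omega\le\chi\le1$. Cover $S\cap\supp\chi$ by finitely many small charts $(x,y)$. For large $t$ they also cover $\{\psi<-t\}\cap\supp\chi$. In each of them, with $\eps_t=Ce^{-t/2m}$,
\begin{equation}\label{eq:tube}
\{\psi<-t\}\subset\{|y|<\eps_t\},\qquad\mu_t\le C'\eps_t^{-2m}\mathbf 1_{\{|y|<\eps_t\}}\,\lambda .
\end{equation}

If $m<n$, let $F_t$ be one fixed holomorphic extension of $f$ to $X$. If $m=n$, let $F_t$ be the section $F_{\eps_t}$ of Lemma \ref{lem:anypoint} near each point of $S\cap\supp\chi$. Put $\Phi_t=|F_t|_h^2/dV$ and $\Phi=|f|_h^2/dV\in L^1_\loc(S)$. By Lemmas \ref{lem:slice} and \ref{lem:anypoint}, in each chart
\begin{equation}\label{eq:mean}
\eps_t^{-2m}\int_{\{|y|<\eps_t\}}|\Phi_t(x,y)-\Phi(x)|\longrightarrow0 .
\end{equation}

Along a sequence, $\mu_t$ converges weakly to a measure $\mu_\infty\le\mu$ on $S$. It has locally bounded density by \eqref{eq:tube}. Approximating $\Phi$ in $L^1_\loc(S)$ by continuous functions, we deduce from \eqref{eq:tube} and \eqref{eq:mean} that
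\[
\int\chi\Phi_t\,d\mu_t\longrightarrow\int_S\chi\Phi\,d\mu_\infty\le\int_S\Phi\,d\mu,\qquad\int_{\Omega_t}|F_t|_h^2\longrightarrow0.
\]

By Theorem \ref{thm:char}, $\Omega$ has property (E). So Proposition \ref{prop:twisted} applies with $J\le\int_S\Phi\,d\mu$. We have $\widetilde F_t=f$ on $S\cap\Omega$, because $h\ge C^{-1}\Id$ locally and $|y|^{-2m}$ is not integrable. This gives the required extension on $\Omega$. Let $\Omega$ exhaust $X$ and pass to a limit.
\end{proof}

\section{Solution to Question \ref{q}}\label{s:char}

Concentrated Gaussian weights were used in \cite{DNW21,DNWZ23} to detect the curvature of smooth metrics. We average them over their centres. For $z,w\in\CC^d$ and $\kappa\ge1$ put
\[
\zeta=z-w,\qquad\gamma_w(z)=(\kappa/\pi)^de^{-\kappa|\zeta|^2}.
\]
For $0\le\tau\in C_c^\infty(\CC^d)$ let $\tau^\kappa(z)=\int\tau(w)\gamma_w(z)\,d\lambda(w)$. Then $\tau^\kappa\to\tau$ uniformly with all derivatives. We have $\partial_a\gamma_w=-\kappa\bar\zeta_a\gamma_w$ and $\partial_a\dbar_b\gamma_w=(\kappa^2\bar\zeta_a\zeta_b-\kappa\delta_{ab})\gamma_w$. Hence, for vectors $u,\alpha_1,\dots,\alpha_d$ in a Hermitian space,
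\begin{multline}\label{eq:gauss}
\int\Big(\big|u+\kappa\sum\bar\zeta_a\alpha_a\big|^2-\kappa\sum|\alpha_a|^2\Big)\gamma_w\,\tau(w)\,d\lambda(w)\\
=\tau^\kappa|u|^2-2\re\sum\tau^\kappa_a\inner{\alpha_a,u}+\sum\tau^\kappa_{a\bar b}\inner{\alpha_a,\alpha_b}.
\end{multline}

\subsection{From the estimate to the curvature}

\begin{proposition}\label{prop:curv}
Let $h$ be Griffiths semi-positive on $U\subset\CC^n$, and let $(U,E,h)$ be $L^2$-optimal. Then $R\ge0$.
\end{proposition}

\begin{proof}
Let $0\le\tau\in C_c^\infty(U)$. Let $\beta_1,\dots,\beta_n\in C_c^\infty(U,\CC^r)$ be affine functions of $\bar z$ near $\supp\tau$. Put $\alpha_j=g\beta_j$, $\alpha=\sum\alpha_jd\bar z_j$ and $u=-g\sum\partial_j\beta_j$, so that $u=0$ near $\supp\tau$. By Lemma \ref{lem:facts}, the compactly supported form
\[
f_w=\dbar\Big(\sum_j\bar\zeta_j\alpha_j\Big)=\alpha+\sum_j\bar\zeta_j\,\dbar\alpha_j
\]
lies in $L^2\cap L^2(h)$. Take norms with respect to $h$ and $i\ddbar|z|^2$. By \eqref{eq:H} with $\phi=\kappa|\zeta|^2$, there is $v$ with $\dbar v=f_w$ and $\kappa\int|v|^2\gamma_w\le\int|f_w|^2\gamma_w$.

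Put $Y=u+\kappa\sum\bar\zeta_j\alpha_j$. Integration by parts against the test functions $\gamma_w\beta_j$ gives
\[
2\re\int\inner{f_w,\alpha}\gamma_w=2\re\int\inner{v,Y}\gamma_w\le\int|f_w|^2\gamma_w+\frac1\kappa\int|Y|^2\gamma_w .
\]
Equivalently, $\int(\kappa|f_w-\alpha|^2+|Y|^2-\kappa|\alpha|^2)\gamma_w\ge0$. Integrate this against $\tau(w)$, use \eqref{eq:gauss}, and let $\kappa\to\infty$. Since $\kappa\int\bar\zeta_j\zeta_k\gamma_w\tau(w)\,d\lambda(w)\to\delta_{jk}\tau$ uniformly, we get
\[
\int\tau\sum_{j,k}|\dbar_k\alpha_j|^2+\int\sum_{j,k}\tau_{j\bar k}\,\beta_k^*g\beta_j\ge0 .
\]

Near $\supp\tau$ the $\beta_j$ are antiholomorphic, so the Leibniz rule gives
\[
\partial_j\dbar_k(\beta_k^*g\beta_j)=\beta_k^*R_{j\bar k}\beta_j+\inner{\dbar_k\alpha_j,\dbar_j\alpha_k}.
\]
Consequently, for every $\beta$ that is affine in $\bar z$, we have the inequality of measures
\begin{equation}\label{eq:meas}
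\beta^*R\beta+2\sum_{j,k}\big|g_{\bar k}\beta_j+g\,\dbar_k\beta_j\big|_h^2\,\lambda\ge0\quad\text{on }U.
\end{equation}

Taking $\beta$ constant shows that the singular part of $R$ is semi-positive. For the absolutely continuous part, \eqref{eq:meas} holds pointwise outside one null set for a countable dense family of $\beta$, and hence for all $\beta$. At such a point, prescribe the values $\beta_j$ and choose $\dbar_k\beta_j=-g^{-1}g_{\bar k}\beta_j$. The sum in \eqref{eq:meas} then vanishes, so the density of $R$ is semi-positive.
\end{proof}

\subsection{From the curvature to the estimate on a ball}

Let $B\subset\CC^n$ be the unit ball, and $\rho$ a radial mollifier supported in $\frac12B$. For a distribution $\nu$ on $B$ put
\[
[\nu]_\eps(z)=(\nu*\rho_\eps)((1-\eps)z).
\]
This function is smooth near $\overline B$. Applied to coefficients, the operation preserves positivity, $d$-closedness and $\dbar$-closedness.

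\begin{lemma}\label{lem:moll}
Suppose that $R(g)$ is defined near $\overline B$, and let $G=[g]_\eps$. Then
\begin{equation}\label{eq:RG}
R(G)=(1-\eps)^2\big([R(g)]_\eps+V\big),\qquad V_{j\bar k}=[g_jg^{-1}g_{\bar k}]_\eps-[g_j]_\eps G^{-1}[g_{\bar k}]_\eps,
\end{equation}
and $V$ is Griffiths semi-positive. Suppose moreover that $g^{-1}$ is Griffiths semi-positive and $g\ge\eta\Id$ with $\eta>0$. Then the following hold as $\eps\to0$.
\begin{enumerate}
\item $V\to0$ in $L^1(B)$.
\item There are uniformly bounded Borel functions $\delta_\eps$, tending to $0$ at every point of $B$, with $\|G(z)-g(y)\|\le\delta_\eps(y)$ whenever $|(1-\eps)z-y|\le\eps$.
\item $\Psi(G)[\nu]_\eps\to\Psi(g)\nu$ weakly, for every finite measure $\nu$ on $B$ and every continuous function $\Psi$ on positive definite matrices.
\end{enumerate}
Under the same assumptions, $i\ddbar\log\det g=\tr(g^{-1}R(g))$ on $B$.
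\end{lemma}

\begin{proof}
Formula \eqref{eq:RG} follows from the definition of $R$. At a fixed $z$ we have $V_{j\bar k}=[A_jgA_k^*]_\eps$, where $A_j=g_jg^{-1}-[g_j]_\eps(z)G(z)^{-1}$. So $V$ is Griffiths semi-positive.

Assertion (1) holds because $[g_j]_\eps\to g_j$ in $L^2$, while $G^{-1}\to g^{-1}$ boundedly and in measure. In (2), let $\delta_\eps(y)$ be a large constant times the mean of $\|g-g(y)\|$ over $B(y,2\eps)$, and use Lemma \ref{lem:facts}(1). Assertion (3) follows from (2) by Fubini's theorem and dominated convergence. Finally, let $\eps\to0$ in $i\ddbar\log\det G=\tr(G^{-1}R(G))$, using (1) and (3).
\end{proof}

The term $V$ need not be Nakano semi-positive. As in \cite{Dem82}, we therefore solve the $\dbar$-equation with an error. Here, however, $V$ is not bounded by any fixed smooth form. We shall use K\"ahler metrics that converge to currents, and the errors will be measures.

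Let $M$ be a finite measure on $B$ with values in semi-positive Hermitian matrices. Let $\cH(M)$ be the Hilbert space of vector measures $\alpha=M\beta$, with $\beta$ Borel and
\[
\|\alpha\|_M^2:=\int_B\beta^*M\beta<\infty.
\]
The elements with $\beta\in C_c^\infty(B)$ are dense. By the Riesz theorem, a distribution $\alpha$ lies in $\cH(M)$ with $\|\alpha\|_M\le A$ exactly when
\begin{equation}\label{eq:dual}
\Big|\int\beta^*\alpha\Big|^2\le A^2\int\beta^*M\beta\qquad\text{for all }\beta\in C_c^\infty(B).
\end{equation}
In particular, $\|\alpha\|_M$ decreases as $M$ increases. For $\alpha=M\beta$ and a vector $b$ we have $|b^*[\alpha]_\eps|^2\le(b^*[M]_\eps b)\,[\beta^*M\beta]_\eps$. Therefore
\begin{equation}\label{eq:jensen}
\|[\alpha]_\eps\|^2_{[M]_\eps}\le(1-\eps)^{-2n}\|\alpha\|_M^2 .
\end{equation}
If $0\le N\le CM$ and $\alpha=M\beta$, we write $N(\alpha)=\int\beta^*N\beta$. The next lemma is the usual weak--strong convergence principle for varying measures.

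\begin{lemma}\label{lem:ws}
Let $0\le N_\nu\le CM_\nu$, and let $M_\nu\to M$ and $N_\nu\to N$ weakly on $B$. Let $e_\nu\to e$ as distributions, with $\|e_\nu\|_{M_\nu}$ bounded. Then $\|e\|_M\le\liminf\|e_\nu\|_{M_\nu}$. If also $\alpha_\nu\to\alpha\in\cH(M)$ as distributions and $\limsup\|\alpha_\nu\|_{M_\nu}\le\|\alpha\|_M$, then
\[
\inner{e_\nu,\alpha_\nu}_{M_\nu}\to\inner{e,\alpha}_M,\qquad N_\nu(\alpha_\nu)\to N(\alpha).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:dual}. The two limits are clear when $\alpha_\nu=M_\nu\beta$ with $\beta\in C_c^\infty$. In general, expanding the square gives $\limsup\|\alpha_\nu-M_\nu\beta\|_{M_\nu}\le\|\alpha-M\beta\|_M$. The right side can be made arbitrarily small.
\end{proof}

\begin{proposition}\label{prop:ball}
Let $h$ be Griffiths semi-positive near $\overline B$, with $R\ge0$. Let $f\in L^1(B)$ be a $\dbar$-closed $(n,1)$-form with $I:=\|f\|_R^2<\infty$. Then $\dbar u=f$ has a solution with $\int_B|u|_h^2\le I$.
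\end{proposition}

\begin{proof}
\emph{Step 1: smooth data.} Let a matrix $G>0$ and a K\"ahler form $\omega$ be smooth near $\overline B$, and put $M=\omega\otimes G$. Suppose that $R(G)\ge K-N$, with $K,N\ge0$ smooth and $N\le CM$. Let $f'\in L^2$ be closed, with $\|f'\|_K^2\le I'$. We claim that there is $u$ such that $e=f'-\dbar u$ lies in $\cH(M)$ and
\begin{equation}\label{eq:error}
\int_Bu^*G^{-1}u\le I',\qquad|\inner{e,\alpha}_M|^2\le I'N(\alpha)\quad\text{for all closed }\alpha\in\cH(M).
\end{equation}
Note that $\alpha=e$ then gives $\|e\|^2_M\le CI'$.

Here $\cH(M)$ is the usual $L^2$ space of $(n,1)$-forms for $\omega$ and $G^{-1}$. Let $Z$ be its subspace of closed forms, and let $T=\dbar$, viewed as an operator with values in $Z$. The Bochner--Kodaira--Nakano inequality on a smoothly bounded pseudoconvex domain \cite{Hor65,Siu82} reads $\|T^*\alpha\|^2\ge\int\beta^*R(G)\beta$ for $\alpha=M\beta\in\operatorname{Dom}T^*$. Hence
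\[
|\inner{f',\alpha}_M|^2\le I'\big(\|T^*\alpha\|^2+N(\alpha)\big).
\]
By the Hahn--Banach and Riesz theorems, $\inner{f',\alpha}_M=\inner{u,T^*\alpha}+\inner{e,\alpha}_M$ for some $u$ and $e\in Z$ satisfying \eqref{eq:error}. Thus $Tu=f'-e$, as claimed.

\emph{Step 2: truncation.} For $0<\eta<1$ put $g_\eta=g+\eta\Id$ and $\varphi_\eta=\log\det g_\eta$. The metric $g_\eta^{-1}$ is Griffiths semi-positive, and $\varphi_\eta\downarrow\varphi$ as $\eta\downarrow0$. We have $R(g_\eta)=R+Q^\eta$, where
\[
Q^\eta_{j\bar k}=g_j(g^{-1}-g_\eta^{-1})g_{\bar k}.
\]
This array is Griffiths semi-positive, and it tends to $0$ in $L^1$ by dominated convergence. Lemma \ref{lem:moll} gives
\[
i\ddbar\varphi_\eta=\Sigma_\eta+\theta_\eta,\qquad\Sigma_\eta=\tr(g_\eta^{-1}R)\ge0,\quad\theta_\eta=\tr(g_\eta^{-1}Q^\eta)\ge0 .
\]
As $\eta\downarrow0$, $\Sigma_\eta$ increases to a measure $\Sigma\le i\ddbar\varphi$. So $\theta_\eta\to\theta_0:=i\ddbar\varphi-\Sigma$ weakly.

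We claim that $\theta_0$ is carried by $P=\{\varphi=-\infty\}$. Let $\sigma=\tau\det g$ with $0\le\tau\in C_c^\infty(B)$. Since $\det g=e^\varphi$ is bounded and psh, $\Delta\sigma$ is a positive measure plus an $L^2$ function, both compactly supported. For psh $\Phi\not\equiv-\infty$, letting $\eps\to0$ in $\int(\sigma*\rho_\eps)\Delta\Phi=\int(\Phi*\rho_\eps)\Delta\sigma$ gives $\int\sigma\,\Delta\Phi=\int\Phi\,\Delta\sigma$. By monotone convergence, it follows that $\int\sigma\,\Delta\varphi_\eta\to\int\sigma\,\Delta\varphi$. Writing $|\theta|=\sum\theta_{j\bar j}$, we obtain
\[
\int\sigma|\theta_0|=\lim_{\eta\to0}\int\sigma|\theta_\eta|=0.
\]
The last equality holds because $(\det g)\,g_\eta^{-1}\le C\Id$ and $Q^\eta\to0$ in $L^1$. This proves the claim.

Now define
\begin{gather*}
\omega_0=i\ddbar(|z|^2+\tr g+\varphi),\qquad\omega_\eta=\omega_0+i\ddbar\varphi_\eta,\\
M_\eta=\omega_\eta\otimes g_\eta,\qquad N_\eta=\theta_\eta\otimes g_\eta .
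\end{gather*}
These measures have uniformly bounded mass on $B$. Moreover $0\le N_\eta\le M_\eta$, and $R(g_\eta)\ge R-N_\eta$ by \eqref{eq:DS}.

\emph{Step 3: the limit $\eps\to0$.} Fix $\eta$, and let $G$ and $V$ be given by Lemma \ref{lem:moll} for $g_\eta$. Put
\[
M^\eps=[\omega_\eta]_\eps\otimes G,\qquad K^\eps=(1-\eps)^2[R]_\eps,\qquad N^\eps=[N_\eta]_\eps+\tr(G^{-1}V)\otimes G .
\]
Then $R(G)\ge K^\eps-N^\eps$, by \eqref{eq:RG} and \eqref{eq:DS}. Since $\tr R(g_\eta)\ge0$, we have $\tr V\le[i\ddbar\tr g]_\eps\le[\omega_\eta]_\eps$. Both $G$ and $g_\eta$ lie between $\eta\Id$ and $C\Id$. Hence $N^\eps\le C_\eta M^\eps$, with $C_\eta$ independent of $\eps$. By Lemma \ref{lem:moll}, $M^\eps\to M_\eta$ and $N^\eps\to N_\eta$ weakly.

By \eqref{eq:jensen}, Step 1 applies to $f'=[f]_\eps$ with $I'=(1-\eps)^{-2n-2}I$. The solutions are bounded in $L^2(B)$, and the errors are bounded in $\cH(M^\eps)$. Let $u_\eta$ be a weak limit of the solutions, and put $e_\eta=f-\dbar u_\eta$.

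Let $\alpha\in\cH(M_\eta)$ be closed. Then $[\alpha]_\eps$ is closed and tends to $\alpha$. By Lemma \ref{lem:moll}(2), $M^\eps\ge[(1+\delta_\eps/\eta)^{-1}M_\eta]_\eps$. So \eqref{eq:jensen} and dominated convergence give $\limsup\|[\alpha]_\eps\|_{M^\eps}\le\|\alpha\|_{M_\eta}$. By Lemma \ref{lem:ws} we can pass to the limit in \eqref{eq:error}; for the first inequality, apply the lemma to the measures $G\lambda\to g_\eta\lambda$. We find that $e_\eta\in\cH(M_\eta)$ and
\begin{equation}\label{eq:error2}
\int_Bu_\eta^*g_\eta^{-1}u_\eta\le I,\qquad|\inner{e_\eta,\alpha}_{M_\eta}|^2\le I\,N_\eta(\alpha)\quad\text{for all closed }\alpha\in\cH(M_\eta).
\end{equation}
As $N_\eta\le M_\eta$, this gives $\|e_\eta\|^2_{M_\eta}\le I$, uniformly in $\eta$.

\emph{Step 4: the limit $\eta\to0$.} Along a sequence, $u_\eta\to u$ weakly in $L^2(B)$ and $N_\eta\to N$ weakly. Since $N\le C|\theta_0|\Id$, the measure $N$ is carried by $P$. Also
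\[
M_\eta\to M=M'+N,\qquad\text{where }M'=(\omega_0+\Sigma)\otimes g .
\]
By Lemma \ref{lem:ws}, $\int_B|u|_h^2\le I$ and $e:=f-\dbar u\in\cH(M)$. It remains to show that $e=0$.

The measure $e$ does not charge $P$. Indeed, a compact set $L\subset P\cap B$ is polar, so it has zero capacity. Hence there are test functions $0\le\chi_\nu\le1$, equal to $1$ on $L$ and with supports shrinking to $L$, that tend to $0$ in $W^{1,2}$. Since $f\in L^1$ and $u\in L^2$,
\[
e(L)=\lim\int\chi_\nu\,e=\lim\int(\chi_\nu f+u\,\dbar\chi_\nu)=0 .
\]
So $e=M\beta$ with $\beta=0$ on $P$. Consequently $N(e)=0$ and $\|e\|_M=\|e\|_{M'}$.

Finally, $M_\eta\ge(\omega_0+\Sigma_\eta)\otimes g$. The latter measures increase to $M'$, and they are at least $\frac12M'$ because $\Sigma\le\omega_0$. By dominated convergence, $\limsup\|e\|_{M_\eta}\le\|e\|_{M'}=\|e\|_M$. We may therefore take $\alpha=e$ in \eqref{eq:error2} and apply Lemma \ref{lem:ws}. The result is $\|e\|_M^4\le I\,N(e)=0$.
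\end{proof}

\subsection{From local to global estimates}

\begin{proposition}\label{prop:glue}
Let $X$ be Stein and let $h^*$ be locally bounded. If $X$ is covered by open sets $U$ with $(U,E,h)$ $L^2$-optimal, then $(X,E,h)$ is $L^2$-optimal.
\end{proposition}

\begin{proof}
Embed $X$ as a closed submanifold of $\CC^d$, and let $\omega=i\ddbar|z|^2$. Let $\phi$ and $f$ be as in \eqref{eq:H}, with right side $I<\infty$, and put $\theta=i\ddbar\phi$. All norms below refer to $he^{-\phi}$, and to $\omega$ unless another form is indicated.

We may assume that $\int_X|f|^2<\infty$. To see this, add to $\phi$ a rapidly growing convex increasing function of $|z|^2$ that vanishes for $|z|\le\nu$. This does not increase $I$, and we can take a weak limit of the solutions as $\nu\to\infty$.

The graph of $\dbar$ in $L^2\times L^2$ is closed. So for $t>0$ some $u$ minimizes $\|u\|^2+t\|\dbar u-f\|^2$. The closed form $\alpha=t(f-\dbar u)$ then satisfies
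\begin{equation}\label{eq:euler}
\int_X\inner{\dbar v,\alpha}=\int_X\inner{v,u}\qquad\text{whenever }v,\dbar v\in L^2 .
\end{equation}
In an $\omega$-orthonormal coframe that diagonalizes $\theta$, let $\lambda_j$ be the eigenvalues of $\theta$ and $\alpha^j$ the components of $\alpha$. We claim that
\begin{equation}\label{eq:apriori}
\int_X\sum_j\lambda_j|\alpha^j|^2\le\|u\|^2 .
\end{equation}
Granting this, \eqref{eq:euler} with $v=u$ gives $\|u\|^2+\|\alpha\|^2/t=\int\inner{f,\alpha}\le I^{1/2}\|u\|$. Hence $\|u\|^2\le I$ and $\|f-\dbar u\|^2\le I/t$. A weak limit as $t\to\infty$ is the desired solution.

To prove \eqref{eq:apriori}, define $\alpha_1,\dots,\alpha_d$ by $\inner{d\bar z_a\otimes v,\alpha}=\inner{v,\alpha_a}$. Then $\sum|\alpha_a|^2=|\alpha|^2$. Fix $0\le\tau\in C_c^\infty(\CC^d)$. Choose $\delta>0$ such that, for each $w\in\supp\tau$, the set $X\cap B(w,2\delta)$ lies in a member $U$ of the cover. Let $\chi=\chi(\zeta)$ be a cut-off function supported in $\{|\zeta|<2\delta\}$ and equal to $1$ on $\{|\zeta|\le\delta\}$.

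Since $h^*$ is locally bounded, $\alpha\in L^2_\loc$. By \eqref{eq:H} on $U$ with the weight $\phi+\kappa|\zeta|^2$, there is $v_w$ with
\[
\dbar v_w=\alpha,\qquad\int_U|v_w|^2\gamma_w\le\int_X|\alpha|^2_{\kappa\omega+\theta}\,\gamma_w .
\]
Put $Y=\chi(u+\kappa\sum\bar\zeta_a\alpha_a)-\sum(\partial_a\chi)\alpha_a$. Taking $v=\chi\gamma_wv_w$ in \eqref{eq:euler}, we get
\[
2\int_X\chi|\alpha|^2\gamma_w=2\int_U\inner{v_w,Y}\gamma_w\le\kappa\int_X|\alpha|^2_{\kappa\omega+\theta}\gamma_w+\frac1\kappa\int_X|Y|^2\gamma_w .
\]
This can be rewritten as
\[
\int_X\sum_j\frac{\kappa\lambda_j}{\kappa+\lambda_j}|\alpha^j|^2\gamma_w\le\int_X\big(|Y|^2-\kappa(2\chi-1)|\alpha|^2\big)\gamma_w .
\]

For $|\zeta|<\delta$, the bracket on the right equals the bracket in \eqref{eq:gauss}. Elsewhere they differ by at most $C\kappa^2(1+|\zeta|^2)(|u|^2+|\alpha|^2)$. Integrate against $\tau(w)$. The contribution of this difference tends to $0$ as $\kappa\to\infty$, by the decay of the Gaussian on $\{|\zeta|\ge\delta\}$. So \eqref{eq:gauss} and Fatou's lemma give
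\[
\int_X\tau\sum_j\lambda_j|\alpha^j|^2\le\int_X\Big(\tau|u|^2-2\re\sum\tau_a\inner{\alpha_a,u}+\sum\tau_{a\bar b}\inner{\alpha_a,\alpha_b}\Big).
\]
Take $\tau(z)=\tau_0(z/\nu)$ with $\tau_0(0)=1$, and let $\nu\to\infty$. This proves \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Lemma \ref{lem:facts} gives (2)$\Rightarrow$(1). Propositions \ref{prop:grif} and \ref{prop:curv} give (1)$\Rightarrow$(3).

Assume (3). By \eqref{eq:RG}, the smooth metrics $[g]_\eps^{-1}$ are Griffiths semi-positive. Hence each $|\xi|^2_{h^*}$ has a psh representative. As at the end of the proof of Proposition \ref{prop:grif}, $h$ has a Griffiths semi-positive representative.

Let $\phi$ and $f$ be given on a small coordinate ball. By \eqref{eq:twist}, $R(e^\phi g)\ge i\ddbar\phi\otimes e^\phi g$. So Proposition \ref{prop:ball}, applied to $he^{-\phi}$, gives \eqref{eq:H} on every smaller concentric ball. A weak limit gives it on the ball itself. Every Stein open set is a union of such balls, and Proposition \ref{prop:glue} yields (2).
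\end{proof}

\section{Smoothing and examples}\label{s:ex}

\begin{example}[The condition on $\det h^*$ is needed]\label{ex:hosono}
On $\CC^2$ let
\[
A=\begin{pmatrix}1&x\\0&y\end{pmatrix},\qquad g=AA^*,\qquad|s|_h=|A^{-1}s| .
\]
This metric is due to Hosono \cite[Example 4.4]{Hos17}, who showed that its convolutions have no uniform lower bound on Nakano curvature. Since $A$ is holomorphic, $R=0$, so $h$ satisfies the conditions of Theorem \ref{thm:char}.

Let $\DD_a$ be the disc of radius $a$. Take $X=\DD_a^2$, $S=\{y=0\}$, $\psi=\log|y/a|^2$, $c=1$ and $f=(1,0)^T$. Then $\mu=\pi a^2\lambda$ and $|f|_h^2=(1+|x|^2)^{-1}$ on $S$. If $F\in L^2(h)$ extends $f$, then $v=A^{-1}F$ is in $L^2$, hence holomorphic, and $v_1+xv_2=1$ on $S$. Therefore
\[
\int_X|F|_h^2\ge\pi a^2\int_{\DD_a}|v(x,0)|^2>\pi a^2\int_{\DD_a}\frac1{1+|x|^2}.
\]
The last inequality is strict, because equality would force $v(x,0)=(1,\bar x)^T/(1+|x|^2)$, which is not holomorphic. So \eqref{eq:ext} fails for every $a$.

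On $\CC^3$, replace the first row of $A$ by $(x_1,x_2)$. Then $|f|^2_h=|x|^{-2}$ is locally integrable on $S$. Yet $f$ has no $L^2(h)$ extension near $0$ at all, since $A(0)=0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $h$ be continuous and locally $L^2$-optimal near $\overline B$. Then $R\ge0$ by Theorem \ref{thm:char}. Use the notation of Lemma \ref{lem:moll}. By uniform continuity, there are constants $\delta=\delta(\eps)\to0$ with $G(z)^{-1}\ge(1-\delta)g(y)^{-1}$ for $|(1-\eps)z-y|\le\eps$. Hence
\[
\tr(G^{-1}[R]_\eps)\ge(1-\delta)[\tr(g^{-1}R)]_\eps=(1-\delta)[i\ddbar\varphi]_\eps .
\]
The function $\phi_\eps=\log\det G-(1-\delta)[\varphi]_\eps$ therefore satisfies
\[
i\ddbar\phi_\eps\ge(1-\eps)^2\tr(G^{-1}V),
\]
and it tends to $0$ uniformly. By \eqref{eq:twist}, \eqref{eq:RG} and \eqref{eq:DS}, the smooth metrics $G^{-1}e^{-\phi_\eps}$ are Nakano semi-positive. They converge uniformly to $h$. Choose $h_\nu$ among them with $e^{-4^{-\nu}}h\le h_\nu\le e^{4^{-\nu}}h$. Then $e^{-2\cdot4^{-\nu}}h_\nu$ increases to $h$.

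Now let $h$, $S$ and $f$ be as in Example \ref{ex:hosono}. Suppose that smooth Nakano semi-positive metrics $h_\nu$ increase to $h$ almost everywhere on $\DD_a^2$. By continuity $h_\nu^{-1}\ge g$ everywhere, so $|f|_{h_\nu}\le|f|_h$ on $S$. Theorem \ref{thm:ext} for $h_\nu$ gives extensions $F_\nu$ with $\int|F_\nu|^2_{h_\nu}\le\int_S|f|_h^2\,d\mu$. They form a normal family, since $h_\nu\ge h_1$. By Fatou's lemma a limit satisfies \eqref{eq:ext} for $h$. This contradicts Example \ref{ex:hosono}.
\end{proof}

\begin{example}[$h$ must be integrable somewhere]\label{ex:large}
Let $(q_\nu)$ enumerate $\mathbb Q$, and put $x_j=\re z_j$. On the trivial line bundle over $\CC^2$ let
\[
h=1+\sum_\nu4^{-\nu}\big(|x_1-q_\nu|^{-1}+|x_2-q_\nu|^{-1}\big).
\]
Then $h^{1/2}\in L^1_\loc$, so $h$ is finite almost everywhere. Also $h^*\le1$, and $h$ is lower semicontinuous. Being nowhere locally integrable, $h$ has no Griffiths semi-positive representative.

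Let $f=f_1d\bar z_1+f_2d\bar z_2$ be closed on a small box, with $|f|^2h$ integrable. Integrate $f_1$ against a test function of $(z_1,\operatorname{Im}z_2)$ to obtain a function $\Phi(x_2)$. The equation $\dbar_2f_1=\dbar_1f_2$ gives $\Phi'\in L^2$, so $\Phi$ is continuous. Since $\int|\Phi|^2|x_2-q_\nu|^{-1}dx_2<\infty$, it vanishes at every rational point. Thus $f_1=0$, and likewise $f_2=0$. So $(U,E,h)$ is vacuously $L^2$-optimal for every $U$.
\end{example}

\begin{example}[$h^*$ must be locally integrable]\label{ex:small}
Let $K_j=\{|z|\le j\}\subset\CC$. Enumerate the triples $(j,l,Q)$, where $0\le j<l$ are integers and $Q\subset\DD_l\setminus K_j$ is a closed square with rational vertices. For the $\nu$-th triple, let $N_\nu$ consist of a thin collar around $Q$ and a thin channel from the collar to the outside of $K_l$. Choose it bounded, open, disjoint from $K_j\cup Q$, and of area less than $2^{-\nu}$.

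Runge's theorem gives a polynomial $p_\nu$ with $|p_\nu-\mathbf 1_Q|<1/l$ on $K_l\setminus N_\nu$. Choose $\eps_\nu\in(0,1]$ with $\eps_\nu\int_{N_\nu}|p_\nu|^2<1/l$, and put $h(z)=\prod_{\nu:\,z\in N_\nu}\eps_\nu$. By the Borel--Cantelli lemma, $0<h\le1$ almost everywhere. By construction, every compactly supported $L^2$ function that vanishes on $K_j$ is a limit in $L^2_\loc(h)$ of polynomials tending to $0$ uniformly on $K_j$.

Let $u_0\in L^2_\loc(\CC)$, a smooth $\phi$ and $\eps>0$ be given. Start from $P_0=0$, and obtain $P_{j+1}-P_j$ by approximating $\mathbf 1_{K_{j+1}\setminus K_j}(u_0-P_j)$. This yields polynomials with
\[
\int_{K_j}|u_0-P_j|^2he^{-\phi}<\eps,\qquad|P_{j+1}-P_j|<2^{-j}\ \text{ on }K_j .
\]
Their limit $P$ is entire, and $\int_\CC|u_0-P|^2he^{-\phi}\le\eps$. Thus every equation $\dbar u=f$ with $f\in L^2_\loc$ has solutions of arbitrarily small norm, and $(\CC,E,h)$ is $L^2$-optimal. Such solutions cannot exist for a metric that is locally bounded below. So $h$ has no Griffiths semi-positive representative.
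\end{example}

\end{document}
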